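\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\vv}{v}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{Asymptotic linearity of the $\mbox{v}$-number via concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a non-zero proper graded ideal in a polynomial ring over a field. Ficarra and Sgroi, and independently Conca, showed that the local $\vv$-numbers of $I^k$ are eventually linear in $k$, and the first two authors showed that $\vv(I^k)=\alpha(I)k+b$ for $k\gg0$. We give a short, self-contained proof of both statements. For large $k$, the number $\vv_\p(I^k)$ is attained by an element that can be both divided and multiplied by one and the same generator of $I$ without changing its colon ideal. So the first differences of $\vv_\p(I^k)$ form a non-increasing sequence of positive integers, which must become constant.
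\end{abstract}

\maketitle

\section*{Introduction}

Since Noether's work on primary decomposition \cite{N}, the finite set $\Ass(I)$ of associated primes has been among the basic invariants of an ideal $I$ in a Noetherian ring. Ratliff \cite{R} found that the powers of $I$ have only finitely many associated primes altogether, and Brodmann \cite{B} that $\Ass(I^k)$ does not depend on $k$ once $k$ is large. For graded ideals, invariants that measure degrees tend to become linear rather than constant. The model result, due to Cutkosky, Herzog and Trung \cite{CHT} and to Kodiyalam \cite{K}, concerns the regularity of $I^k$.

The $\vv$-number attaches a degree to each associated prime. Throughout, $S=K[x_1,\dots,x_n]$ is a standard graded polynomial ring over a field $K$. For a proper graded ideal $J\subset S$ and $\p\in\Ass(J)$, one puts
\begin{align*}
\vv_\p(J)\ &=\ \min\{\deg(f)\ :\ f\in S\text{ is homogeneous and }(J:f)=\p\},\\
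\vv(J)\ &=\ \min\{\vv_\p(J)\ :\ \p\in\Ass(J)\}.
\end{align*}
These numbers come from the study of Reed--Muller-type codes \cite{CSTVV}. We fix a graded ideal $0\ne I\subsetneq S$ and non-zero homogeneous generators $u_1,\dots,u_m$ of $I$. The least of their degrees is the initial degree $\alpha(I)$. We write $\Ass^\infty(I)$ for the set of primes that lie in $\Ass(I^k)$ for infinitely many $k$. This is Brodmann's stable set, as our proof will show along the way.

Ficarra and Sgroi \cite[Theorems 3.1 and 4.1]{FS} proved that $\vv_\p(I^k)$, for $\p\in\Ass^\infty(I)$, and $\vv(I^k)$ are eventually linear, the latter with slope $\alpha(I)$. Conca \cite{C} obtained the local statement independently, for graded domains, and showed that the slope is the degree of a generator. For extensions to modules, products and filtrations, see \cite{FS2,FG,FG2,GNP}.

The proofs in \cite{C,FS} share three steps. First, $\vv_\p(I^k)$ is expressed as the initial degree of a suitable quotient of $(I^k:\p)$. Second, Ratliff's theorem that $(I^{k+1}:I)=I^k$ for $k\gg0$ is used to fit these quotients into a finitely generated bigraded module. Third, one shows that the initial degrees of the components of any such module are eventually linear. Linearity itself comes from the third step. In \cite[Proposition 2.5]{FS} this step takes a prime filtration, a Gr\"obner degeneration and an integer program. Conca's proof, the shortest we know of, refers for it to a variant of \cite[Lemma 3.3]{BCV}, which rests on initial submodules over a Noetherian base ring and filtrations by monomial primes. The extensions just cited also rely on a linearity theorem of this kind.

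The proof below needs no initial-degree formula, no linearity theorem for bigraded modules, and neither Ratliff's nor Brodmann's theorem. It uses the ascending chain condition and the pigeonhole principle, together with textbook facts on associated primes.

We proceed as follows. Section \ref{sec1} recalls that $\vv_\p(J)$ is attained on any homogeneous generating set of $(J:\p)$. In Section \ref{sec2} we observe that, for $h\in(I^\ell:\p)$, the ideal $(I^{\ell+e}:u_i^eh)$ stops depending on $e$ at a threshold that is independent of $h$ and $\ell$. In Section \ref{sec3} we deduce that for every large $k$ there is a generator $u$ of $I$ with
$$
\vv_\p(I^{k+1})-\vv_\p(I^k)\ \le\ \deg(u)\ \le\ \vv_\p(I^k)-\vv_\p(I^{k-1}).
$$
This concavity inequality immediately gives the local statement.\medskip

\noindent{\bf Theorem \ref{Thm:local}.} \textit{Let $\p\in\Ass^\infty(I)$. There are $a_\p\in\{\deg(u_1),\dots,\deg(u_m)\}$ and $b_\p\in\ZZ$ such that $\p\in\Ass(I^k)$ and $\vv_\p(I^k)=a_\p k+b_\p$ for all $k\gg0$.}\medskip

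In Section \ref{sec4} we take the minimum over $\p$.\medskip

\noindent{\bf Theorem \ref{Thm:global}.} \textit{There is $b\in\ZZ$ such that $\vv(I^k)=\alpha(I)k+b$ for all $k\gg0$.}\medskip

To our knowledge the concavity argument is new. Its closest precursor is \cite[Proposition 3.2]{FS}, where one generator is removed and a possibly different one is inserted, in order to place the first differences between the least and the largest generator degree. The point here is that a single generator serves in both directions. The auxiliary facts are known in some form, and we credit each where we prove it.

\section{Where is the $\vv$-number attained?}\label{sec1}

The answer is a result of Grisalde, Reyes and Villarreal \cite[Theorem 3.2]{GRV}. We need it for generating sets that may not be minimal.

\begin{Lemma}\label{Lem:generator}
Let $J\subset S$ be a graded ideal, let $\p\in\Ass(J)$, and let $\mathcal{G}$ be a set of non-zero homogeneous generators of $(J:\p)$. Then some $g\in\mathcal{G}$ satisfies $(J:g)=\p$ and $\deg(g)=\vv_\p(J)$.
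\end{Lemma}
\begin{proof}
Choose $f$ homogeneous of degree $\vv_\p(J)$ with $(J:f)=\p$. As $f\in(J:\p)$, we have $f\in(g_1,\dots,g_r)$ for some $g_j\in\mathcal{G}$ of degree at most $\deg(f)$. Hence $\bigcap_j(J:g_j)\subseteq(J:f)=\p$. Since $\p$ is prime, $(J:g_j)\subseteq\p$ for some $j$, and equality holds because $g_j\in(J:\p)$. The minimality of $\deg(f)$ forces $\deg(g_j)=\deg(f)$.
\end{proof}

\section{Asymptotic stability of colon ideals}\label{sec2}

Both parts of the next proposition say that one particular module is Noetherian.

\begin{Proposition}\label{Prop:stable}
Let $\p\subset S$ be a non-zero prime. There are integers $c,N\ge1$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] $(I^k:\p)=I^{k-c}(I^c:\p)$ for all $k\ge c$.
\item[\textup{(b)}] For every $i$, every $\ell\ge0$ and every $h\in(I^\ell:\p)$, the ideal $(I^{\ell+e}:u_i^eh)$ is the same for all $e\ge N$.
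\end{enumerate}
\end{Proposition}
\begin{proof}
Inside $S[t]$, consider the Rees algebra $\R=S[u_1t,\dots,u_mt]$ and the $\R$-module $\M$ given by
$$
\R\ =\ \bigoplus_{k\ge0}I^kt^k\ \subseteq\ \M\ =\ \bigoplus_{k\ge0}(I^k:\p)t^k.
$$
Multiplication by a non-zero element of $\p$ embeds $\M$ into the Noetherian ring $\R$. Thus $\M$ is a Noetherian $\R$-module.

(a) Choose $c\ge1$ such that $\M$ is generated in $t$-degrees at most $c$. For $k\ge c$,
$$
(I^k:\p)\ =\ \sum_{\ell=0}^{c}I^{k-\ell}(I^\ell:\p)\ \subseteq\ I^{k-c}(I^c:\p)\ \subseteq\ (I^k:\p).
$$

(b) Let $Z_{i,e}$ be the kernel of multiplication by $(u_it)^e$ on $\M/\R$. The $m$ ascending chains $Z_{i,1}\subseteq Z_{i,2}\subseteq\cdots$ are all constant from some index $N$ on. An element $s\in S$ lies in $(I^{\ell+e}:u_i^eh)$ exactly when the class of $sht^\ell$ lies in $Z_{i,e}$, and this condition is the same for all $e\ge N$.
\end{proof}

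Part (a) is \cite[Proposition 2.7]{FS}, obtained here by the usual Artin--Rees argument, and $\M/\R$ is the module $\Soc_\p(I)$ of that paper. A chain of kernels as in (b) is used by Fiorindo and Ghosh \cite[proof of Theorem 2.8(3)]{FG} to identify a slope once linearity is known.

\section{Asymptotic concavity of the local $\vv$-numbers}\label{sec3}

We can now prove the main result.

\begin{Theorem}\label{Thm:local}
Let $\p\in\Ass^\infty(I)$. There are $a_\p\in\{\deg(u_1),\dots,\deg(u_m)\}$ and $b_\p\in\ZZ$ such that $\p\in\Ass(I^k)$ and $\vv_\p(I^k)=a_\p k+b_\p$ for all $k\gg0$.
\end{Theorem}
\begin{proof}
The prime $\p$ is graded and contains $I\ne0$. Take $c$ and $N$ as in Proposition \ref{Prop:stable}, and let $k>c+mN$ be any integer with $\p\in\Ass(I^k)$. By Proposition \ref{Prop:stable}(a) and Lemma \ref{Lem:generator}, there is a product
$$
f\ =\ u_1^{e_1}\cdots u_m^{e_m}g,\qquad e_1+\dots+e_m=k-c,
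$$
with $g\in(I^c:\p)$ homogeneous, such that $(I^k:f)=\p$ and $\deg(f)=\vv_\p(I^k)$.

Since $k-c>mN$, some exponent $e_i$ is at least $N+1$. Put $u=u_i$ and write $f=u^{e_i}h$, where $h\in(I^{k-e_i}:\p)$ is the product of the remaining factors. Proposition \ref{Prop:stable}(b), with $\ell=k-e_i$ and $e=e_i-1,\,e_i,\,e_i+1$, gives
$$
(I^{k-1}:f/u)\ =\ (I^k:f)\ =\ (I^{k+1}:uf)\ =\ \p.
$$
Hence $\p\in\Ass(I^{k\pm1})$ and $\vv_\p(I^{k\pm1})\le\vv_\p(I^k)\pm\deg(u)$. In other words,
\begin{equation}\label{eq:concave}
\vv_\p(I^{k+1})-\vv_\p(I^k)\ \le\ \deg(u)\ \le\ \vv_\p(I^k)-\vv_\p(I^{k-1}).
\end{equation}

As $\p\in\Ass(I^{k+1})$, the argument applies again to $k+1$, and so to all larger integers, with $u$ depending on the integer. By (\ref{eq:concave}), the differences $\vv_\p(I^k)-\vv_\p(I^{k-1})$ are then positive integers that never increase. So they are eventually equal to a constant $a_\p$, and from that point on (\ref{eq:concave}) reads $a_\p\le\deg(u)\le a_\p$.
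\end{proof}

\begin{Remark}\label{Rem:ray}
The proof also exhibits elements of least degree. Fix $k$ so large that both sides of (\ref{eq:concave}) equal $a_\p$ from $k$ on, and let $f$ and $u$ be as above. By Proposition \ref{Prop:stable}(b) and the equality $\deg(u)=a_\p$,
$$
(I^{k+j}:u^jf)=\p\quad\text{and}\quad\deg(u^jf)=\vv_\p(I^{k+j}),\quad\text{for all }j\ge0.
$$
\end{Remark}

\section{The slope of the function $\vv(I^k)$}\label{sec4}

It remains to pass from the local numbers to their minimum.

\begin{Theorem}\label{Thm:global}
There is $b\in\ZZ$ such that $\vv(I^k)=\alpha(I)k+b$ for all $k\gg0$.
\end{Theorem}

For this we must know that only finitely many primes occur. The fact is due to Ratliff \cite{R}, and we include the standard argument (compare \cite{B,ME}).

\begin{Lemma}\label{Lem:finite}
The set $\bigcup_{k\ge1}\Ass(I^k)$ is finite.
\end{Lemma}
\begin{proof}
An associated prime of a module with a finite filtration is associated to one of the factors. Now $S/I^k$ is filtered by the $S$-submodules $I^j/I^{j+1}$, $j<k$, of $G=\gr_I(S)=\R/I\R$. So $\Ass(I^k)\subseteq\Ass_S(G)$. Being a Noetherian ring, $G$ has a finite filtration with factors $G/P$, where $P$ is a prime of $G$. Each domain $G/P$ has exactly one associated prime over $S$, the kernel of $S\to G/P$. Hence $\Ass_S(G)$ is finite.
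\end{proof}

The ascending chain in the next proof is the one used by Biswas and Mandal \cite{BM} and in \cite[Lemma 4.2]{FS}.

\begin{proof}[Proof of Theorem \ref{Thm:global}]
By Lemma \ref{Lem:finite} and Theorem \ref{Thm:local}, for $k\gg0$ the set $\Ass(I^k)$ equals the finite set $\Ass^\infty(I)$, and
$$
\vv(I^k)\ =\ \min\{a_\p k+b_\p\ :\ \p\in\Ass^\infty(I)\}.
$$
This minimum is eventually linear, with slope $\min_\p a_\p\ge\alpha(I)$. It suffices to find one $\p$ with $a_\p\le\alpha(I)$.

Let $u$ be a generator of degree $\alpha(I)\ge1$. The graded ideals $(I^{k+1}:u^k)$ form an ascending chain, and they are proper because $\deg(u^k)<(k+1)\alpha(I)$. Let $J$ be their stable value. Choose $\p\in\Ass(J)$ and a homogeneous $h$ with $(J:h)=\p$. For $k\gg0$ we get $(I^{k+1}:u^kh)=(J:h)=\p$. Thus $\p\in\Ass^\infty(I)$ and $\vv_\p(I^{k+1})\le\alpha(I)k+\deg(h)$, so that $a_\p\le\alpha(I)$.
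\end{proof}

\begin{Remark}
We used only that $S$ is a Noetherian $\NN$-graded domain and that $\alpha(I)>0$. The proof of Theorem \ref{Thm:local} also works for $\alpha(I)=0$, with ``positive'' replaced by ``non-negative''. So it gives \cite[Theorem 1.1]{C} in its full generality.
\end{Remark}

We close with an example in two variables. Let $I=(x^2,xy^2)\subset K[x,y]$, so that $I^k=x^k(x,y^2)^k$. The formulas of \cite[Section 5]{FS} give $\vv_{(x,y)}(I^k)=2k$ and $\vv_{(x)}(I^k)=3k-1$. As in Remark \ref{Rem:ray}, each function is attained along the powers of one generator:
$$
\big(I^k:(x^2)^{k-1}xy\big)=(x,y),\qquad\big(I^k:(xy^2)^{k-1}y^2\big)=(x).
$$
The choice of generator matters. For $f=(xy^2)^{k-1}y^2$, the other generator gives $(I^{k+1}:x^2f)=(x,y^2)$, which is not prime.

\begin{thebibliography}{99}

\bibitem{BM} P. Biswas, M. Mandal, \textit{A study of v-number for some monomial ideals}, Collect. Math. {\bf 76} (2025).

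\bibitem{B} M. Brodmann, \textit{Asymptotic stability of $\Ass(M/I^nM)$}, Proc. Amer. Math. Soc. {\bf 74} (1979), 16--18.

\bibitem{BCV} W. Bruns, A. Conca, M. Varbaro, \textit{Castelnuovo--Mumford regularity and powers}, arXiv:2107.14734.

\bibitem{C} A. Conca, \textit{A note on the $v$-invariant}, Proc. Amer. Math. Soc. {\bf 152} (2024), 2349--2351.

\bibitem{CSTVV} S. M. Cooper, A. Seceleanu, \c{S}. O. Toh\u{a}neanu, M. Vaz Pinto, R. H. Villarreal, \textit{Generalized minimum distance functions and algebraic invariants of Geramita ideals}, Adv. in Appl. Math. {\bf 112} (2020), 101940.

\bibitem{CHT} S. D. Cutkosky, J. Herzog, N. V. Trung, \textit{Asymptotic behaviour of the Castelnuovo--Mumford regularity}, Compositio Math. {\bf 118} (1999), 243--261.

\bibitem{FS} A. Ficarra, E. Sgroi, \textit{Asymptotic behaviour of the v-number of homogeneous ideals}, J. Algebra {\bf 704} (2026), 273--297. Statement numbers refer to the preprint arXiv:2306.14243.

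\bibitem{FS2} A. Ficarra, E. Sgroi, \textit{Asymptotic behaviour of integer programming and the v-function of a graded filtration}, arXiv:2403.08435.

\bibitem{FG} L. Fiorindo, D. Ghosh, \textit{On the asymptotic behaviour of the Vasconcelos invariant for graded modules}, Nagoya Math. J. {\bf 258} (2025), 296--310.

\bibitem{FG2} L. Fiorindo, D. Ghosh, \textit{Asymptotic behaviour of Vasconcelos invariants for products and powers of graded ideals}, arXiv:2401.17815.

\bibitem{GNP} D. Ghosh, R. Nanduri, S. Pramanik, \textit{Asymptotic prime divisors and Vasconcelos invariant}, arXiv:2603.11961.

\bibitem{GRV} G. Grisalde, E. Reyes, R. H. Villarreal, \textit{Induced matchings and the v-number of graded ideals}, Mathematics {\bf 9} (2021), 2860.

\bibitem{K} V. Kodiyalam, \textit{Asymptotic behaviour of Castelnuovo--Mumford regularity}, Proc. Amer. Math. Soc. {\bf 128} (2000), 407--411.

\bibitem{ME} S. McAdam, P. Eakin, \textit{The asymptotic Ass}, J. Algebra {\bf 61} (1979), 71--81.

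\bibitem{N} E. Noether, \textit{Idealtheorie in Ringbereichen}, Math. Ann. {\bf 83} (1921), 24--66.

\bibitem{R} L. J. Ratliff, Jr., \textit{On prime divisors of $I^n$, $n$ large}, Michigan Math. J. {\bf 23} (1976), 337--352.

\end{thebibliography}

\end{document}
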